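\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introcor}{Corollary \ref{cor:fp}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathrm{fp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\title{Non-unique enhancements via truncated bar constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

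\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rizzardo, Symons and Van den Bergh which compares the derived category of an $N$-formal $A_\infty$-category with that of its cohomology. If the cohomology has global dimension $q$, the proof requires $N\ge q+3$ instead of $N\ge 8q+7$, and it applies to the whole derived category without any coherence hypothesis. We deduce that, over every field, there is a triangulated category with a bounded $t$-structure and two non-equivalent enhancements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A triangulated category usually arises as the homotopy category of a dg- or $A_\infty$-category, called an enhancement, and one may ask whether it determines that enhancement. For derived categories of abelian categories the answer is yes \cite{LO,CNS}. In general it is no, even over a field \cite{RVdB}, and Rizzardo, Symons and Van den Bergh \cite{RSV} recently showed that a bounded $t$-structure does not help. Their examples rest on a comparison theorem: when the cohomology of an $A_\infty$-category has finite global dimension, the operations of high arity have no effect on the associated triangulated category.

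The purpose of this paper is to give a short proof of that theorem. The proof in \cite{RSV} models the category by the idempotent completion of a category of twisted complexes of bounded length. It then extends an $A_N$-functor to these complexes, and recognizes distinguished triangles by means of Massey products. We work directly with $A_\infty$-modules and need none of these steps.

The other closely related work is that of Patchkoria and Pstr\k{a}gowski \cite{PP} on Franke's algebraicity conjecture \cite{Franke}; see also \cite{Patchkoria}. They compare two stable $\infty$-categories by means of Goerss--Hopkins towers which agree up to a finite stage, beyond which all obstruction groups vanish. We borrow this strategy, with the length filtration of the bar construction in place of their towers. The obstruction theory we use (Lemmas \ref{lem:cocycles} and \ref{lem:modules}) is also known; see \cite[Appendix B]{Lefevre}, \cite[\S3]{GH} and \cite[\S1.7]{Mladenov}. We include its proofs, which take a few lines. Our contribution is to observe that it yields the triangulated equivalence almost immediately.

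Following \cite{RSV}, we call an $A_\infty$-category \emph{$N$-formal} if $m_3,\dots,m_N$ vanish in some minimal model. We prove the following statement, in which neither side needs to be formal.

\begin{introthm}
Let $\cH$ be a graded category of right global dimension at most $q$. Let $\A$ and $\A'$ be minimal $A_\infty$-structures on $\cH$ with $m_i=m_i'$ for $i\le N$, where $N\ge q+3$. Then there is an equivalence of triangulated categories $\Phi:\D(\A)\to\D(\A')$ with $H^*\circ\Phi\cong H^*$, which is the identity on the full subcategories of shifts of representable modules.
\end{introthm}

Write $\D_\fp(\A)\subset\D(\A)$ for the full subcategory of modules whose cohomology is finitely presented over $H^*(\A)$.

\begin{introcor}
Let $\A$ be an $N$-formal $A_\infty$-category such that $H^*(\A)$ is right graded coherent of right global dimension at most $q$. If $N\ge q+3$, then the identity on shifts of representable modules extends to an equivalence of triangulated categories $\D_\fp(\A)\cong\D_\fp(H^*(\A))$.
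\end{introcor}

This is the main theorem of \cite{RSV}, where $N\ge 8q+7$ is assumed. It also contains the two variants in \cite[\S6]{RSV}: the bound $4q+3$ when finitely presented projectives are free, and the bound $l+3$ when $H^*(\A)$ is directed of length $l$ (Corollary \ref{cor:directed}).

The proof goes as follows. Module structures and module maps have components $X\otimes\cH^{\otimes p}\to Y$, and we call $p$ the \emph{weight}. Since $\Ext^{>q}_\cH$ vanishes, morphisms in $\D(\A)$ can be computed in weights at most $q+1$, where $\A$ and $\A'$ cannot be told apart. For the same reason, minimal $\A$-modules and closed maps between them can be turned into $\A'$-modules and closed maps without being changed in these weights. The formula for a cone does not mix weights, so the resulting equivalence takes standard triangles to standard triangles.

In Section \ref{sec:example} we complete the application to $t$-structures, using an explicit version of the first example of \cite{RSV} which works in every characteristic.

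\section{Notation and conventions}

Everything is linear over a field $k$, and $A_\infty$-categories are strictly unital. Modules are right modules over small categories. Gradings are by $\mathbb Z$, maps are homogeneous, and the Koszul sign rule is in force. Over a graded category, $\Ext$ and global dimension refer to graded modules. We write $s:X\to\Sigma X$ for the canonical map of degree $-1$.

A \emph{minimal $A_\infty$-structure} on a graded category $\cH$ is one for which $m_1=0$ and $m_2$ is the composition of $\cH$. We encode $m_i$ in the usual way as a map $b_i:(\Sigma\cH)^{\otimes i}\to\Sigma\cH$ of degree one. A \emph{graded space} is a family of graded vector spaces indexed by the objects of $\cH$, and tensor products are taken over composable sequences. The reader loses nothing by supposing that $\cH$ has a single object.

An \emph{enhancement} of a triangulated category $\mathcal T$ is a pretriangulated $A_\infty$-category $\C$ together with a triangulated equivalence $H^0(\C)\cong\mathcal T$. Two enhancements are \emph{equivalent} if the underlying $A_\infty$-categories are quasi-equivalent.

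\section{Preliminaries}

Throughout this section $\A$ is a minimal $A_\infty$-structure on $\cH$.

\subsection{Reminder about $A_\infty$-modules}
Let $T=\bigoplus_{p\ge0}(\Sigma\cH)^{\otimes p}$ be the bar construction, with its differential $b=\sum 1^{\otimes j}\otimes b_i\otimes1^{\otimes l}$. For graded spaces $X,Y$ put
\[
E(X,Y)=\Hom^*(X\otimes T,Y).
\]
A homogeneous element $f$ is thus an arbitrary sequence of maps $f_p:X\otimes(\Sigma\cH)^{\otimes p}\to Y$ of the same degree. We call $f_p$ the component of \emph{weight} $p$. The formulas
\[
(gf)_p=\sum_{i+j=p}g_j\circ(f_i\otimes1^{\otimes j}),
\qquad
\partial f=-(-1)^{|f|}f\circ(1_X\otimes b)
\]
make $E$ a dg-category. Its composition does not depend on $\A$.

An \emph{$\A$-module} is a graded space $X$ with an element $\delta=\delta_X\in E(X,X)$ of degree one such that $\partial\delta+\delta^2=0$, and such that the action of $\cH$ on $H^*(X)=H^*(X,\delta_0)$ induced by $\delta_1$ is unital. It is \emph{minimal} if $\delta_0=0$. For example, the representable module $\A(-,A)$ has $\delta_p=m_{p+1}$, up to suspensions and signs. Modules form a dg-category, with morphism spaces $E(X,Y)$ and differential
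\begin{equation}\label{eq:nabla}
\nabla f=\partial f+\delta_Yf-(-1)^{|f|}f\delta_X .
\end{equation}
The shift of $X$ is $(\Sigma X,-s\delta_Xs^{-1})$, and the cone of a closed map $f:X\to Y$ of degree zero is
\begin{equation}\label{eq:cone}
C(f)=\left(\Sigma X\oplus Y,\ \begin{pmatrix}-s\delta_Xs^{-1}&0\\ fs^{-1}&\delta_Y\end{pmatrix}\right).
\end{equation}
Together with the inclusion and the projection, both of weight zero, $f$ forms the \emph{standard triangle} $X\to Y\to C(f)\to\Sigma X$.

We use the following general facts, which hold for all $A_\infty$-categories over a field; see \cite[\S\S3--5]{Keller}, \cite{Lefevre} and \cite[Chapter I]{Seidel}.
\begin{enumerate}
\item[(F1)] The derived category $\D(\A)$ is $H^0$ of the dg-category of modules, and its distinguished triangles are those isomorphic to standard ones. Using only strictly unital modules and maps, as in \cite{RSV}, gives an equivalent triangulated category.
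\item[(F2)] Every module is isomorphic in $\D(\A)$ to a minimal one.
\item[(F3)] The Yoneda embedding is quasi-fully faithful, and $H^*$ is fully faithful on the shifts of representable modules.
\item[(F4)] Every $A_\infty$-category has a strictly unital minimal model, unique up to $A_\infty$-isomorphism. Passing to it induces a triangulated equivalence of derived categories, compatible with $H^*$ and with the Yoneda embeddings.
\end{enumerate}

\subsection{The weight filtration}
Let $F^p\subset E(X,Y)$ consist of the elements whose components of weight less than $p$ vanish. Then $F^pF^r\subset F^{p+r}$, and $\partial F^p\subset F^{p+1}$ because $b_1=0$. In particular, each $F^p$ is a dg-ideal in the dg-category of modules.

Suppose that $\delta_X,\delta_Y\in F^1$ have degree one and that their components of weight one make $X$ and $Y$ into graded $\cH$-modules. This is the case for minimal modules. The operator \eqref{eq:nabla} then satisfies
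\begin{equation}\label{eq:leading}
\nabla f\equiv df_p \pmod{F^{p+2}}\qquad\text{for } f\in F^p,
\end{equation}
where $d$ is the part of $\nabla$ which involves only $b_2$, $(\delta_X)_1$ and $(\delta_Y)_1$. It raises the weight by one. It is the differential obtained by applying $\Hom^*_\cH(-,Y)$ to the bar resolution $X\otimes T\otimes\cH$ of $X$, which is a free resolution since $k$ is a field. Hence the cohomology of $d$ in weight $p$ consists of the groups $\Ext^p_\cH(X,\Sigma^jY)$, $j\in\mathbb Z$.

\section{Truncated modules and morphisms}

From now on $\cH$ has right global dimension at most $q$, so that
\begin{equation}\label{eq:exact}
\text{every $d$-cocycle of weight greater than $q$ is a $d$-coboundary.}
\end{equation}

\subsection{Morphisms}

\begin{lemma}\label{lem:cocycles}
Let $X,Y$ be minimal $\A$-modules and let $n\ge q$. If $z\in F^{n+1}E(X,Y)$ and $\nabla z=0$, then $z=\nabla y$ for some $y\in F^n$.
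\end{lemma}

\begin{proof}
By \eqref{eq:leading} we have $dz_{n+1}=0$, so $z_{n+1}=dy_n$ with $y_n$ of weight $n$, by \eqref{eq:exact}. Then $z-\nabla y_n$ is a cocycle in $F^{n+2}$. Repeat the argument and put $y=y_n+y_{n+1}+\cdots$.
\end{proof}

\begin{proposition}\label{prop:hom}
For all $\A$-modules $X,Y$, reduction modulo $F^{q+1}$ gives an isomorphism
\begin{equation}\label{eq:hom}
\Hom_{\D(\A)}(X,Y)\cong\im\Bigl(H^0\bigl(E(X,Y)/F^{q+2}\bigr)\to H^0\bigl(E(X,Y)/F^{q+1}\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
As the $F^p$ are dg-ideals, the map is natural in $X,Y\in\D(\A)$. By (F2) we may therefore take $X$ and $Y$ minimal. If a closed map $f$ is in the kernel, then $f=\nabla h+z$ with $z$ a cocycle in $F^{q+1}$, so $f$ is a coboundary by Lemma \ref{lem:cocycles}. An element of the right-hand side is represented by some $f$ with $\nabla f\in F^{q+2}$. The same lemma gives $\nabla f=\nabla y$ with $y\in F^{q+1}$, and $f-y$ is a closed representative.
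\end{proof}

\subsection{Objects}

\begin{lemma}\label{lem:modules}
Let $\delta\in F^1E(X,X)$ have degree one, and suppose that $\delta_1$ makes $X$ a graded $\cH$-module. If $\partial\delta+\delta^2\in F^{n+1}$ with $n\ge\max(q,2)$, then $\delta$ is congruent modulo $F^n$ to a minimal $\A$-module structure.
\end{lemma}

\begin{proof}
Put $R=\partial\delta+\delta^2$ and define $\nabla$ by \eqref{eq:nabla}. Then $\partial R=(\partial\delta)\delta-\delta(\partial\delta)=R\delta-\delta R$, that is, $\nabla R=0$. By \eqref{eq:leading} and \eqref{eq:exact} we can write $R_{n+1}=-d\epsilon$, with $\epsilon$ of weight $n$ and degree one. Since $2n\ge n+2$,
\[
\partial(\delta+\epsilon)+(\delta+\epsilon)^2=R+\nabla\epsilon+\epsilon^2\in F^{n+2}.
\]
Repeat the argument with $\delta+\epsilon$ and $n+1$. The corrections have weights $n,n+1,\dots$, and adding all of them to $\delta$ gives the required structure.
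\end{proof}

\section{The triangulated equivalence}

\subsection{The general case}
We can now prove the results announced in the introduction.

\begin{thm}\label{thm:main}
Let $\cH$ be a graded category of right global dimension at most $q$. Let $\A$ and $\A'$ be minimal $A_\infty$-structures on $\cH$ with $m_i=m_i'$ for $i\le N$, where $N\ge q+3$. Then there is an equivalence of triangulated categories $\Phi:\D(\A)\to\D(\A')$ with $H^*\circ\Phi\cong H^*$, which is the identity on the full subcategories of shifts of representable modules.
\end{thm}

\begin{proof}
Primes refer to $\A'$. The bar differentials $b$ and $b'$ agree on tensors of length at most $N$, so
\begin{equation}\label{eq:agree}
\partial'-\partial\ \text{ takes values in }F^{N+1}.
\end{equation}
By a \emph{pair} we mean an $\A$-module structure $\delta$ and an $\A'$-module structure $\delta'$ on the same graded space, with $\delta\equiv\delta'$ modulo $F^{q+2}$.

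\smallskip
\emph{Step 1: morphisms.} Between two pairs, $\nabla$ and $\nabla'$ agree modulo $F^{q+2}$. Hence the right-hand side of \eqref{eq:hom} is the same for $\A$ and for $\A'$. Take it as the space of morphisms between the pairs, with the composition induced by $E$. This defines a category $\cP$, and Proposition \ref{prop:hom} gives fully faithful $k$-linear functors
\[
\D(\A)\xleftarrow{\ \pi\ }\cP\xrightarrow{\ \pi'\ }\D(\A').
\]
Shifts of pairs are pairs, and both functors commute strictly with $\Sigma$. Moreover $H^*\pi=H^*\pi'$, since cohomology involves only $\delta_0$, $\delta_1$ and the weight zero components of maps.

\smallskip
\emph{Step 2: objects.} Let $(X,\delta)$ be a minimal $\A$-module. Then $\partial'\delta+\delta^2=(\partial'-\partial)\delta\in F^{N+1}$. Since $N\ge q+3$, Lemma \ref{lem:modules} provides a minimal $\A'$-module structure $\delta'$ with
\begin{equation}\label{eq:partner}
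\delta'\equiv\delta\pmod{F^{q+3}}.
\end{equation}
By (F2), $\pi$ is therefore an equivalence, and by symmetry so is $\pi'$. Put $\Phi=\pi'\pi^{-1}$. It commutes with $\Sigma$ and $H^*$ through the isomorphisms induced by Step 1.

The modules $\Sigma^i\A(-,A)$ and $\Sigma^i\A'(-,A)$ agree modulo $F^N$, so they form a pair, and we choose this pair as $\pi^{-1}(\Sigma^i\A(-,A))$. Then $\Phi$ is the identity on shifts of representable modules, by (F3) and the equality $H^*\pi=H^*\pi'$.

\smallskip
\emph{Step 3: triangles.} By (F1) and (F2), every distinguished triangle in $\D(\A)$ is isomorphic to the standard triangle of a closed map $f:X\to Y$ between minimal modules. Choose $\delta_X'$ and $\delta_Y'$ as in \eqref{eq:partner}. Then $\nabla'f=(\nabla'-\nabla)f$ is a $\nabla'$-cocycle in $F^{q+3}$. By Lemma \ref{lem:cocycles} it equals $\nabla'y$ for some $y\in F^{q+2}$. Thus $f'=f-y$ is a closed map of $\A'$-modules, and $f'\equiv f$ modulo $F^{q+2}$.

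By \eqref{eq:cone}, the cones $C(f)$ and $C(f')$ form a pair, and they have the same inclusion and projection maps. So the standard triangles of $f$ and $f'$ are the images under $\pi$ and $\pi'$ of a single diagram in $\cP$. Hence $\Phi$ takes the first to a triangle isomorphic to the second, and $\Phi$ is exact.
\end{proof}

\begin{corollary}\label{cor:fp}
Let $\A$ be an $N$-formal $A_\infty$-category such that $H^*(\A)$ is right graded coherent of right global dimension at most $q$. If $N\ge q+3$, then the identity on shifts of representable modules extends to an equivalence of triangulated categories $\D_\fp(\A)\cong\D_\fp(H^*(\A))$.
\end{corollary}

\begin{proof}
By (F4) we may assume that $\A$ is minimal with $m_3=\dots=m_N=0$. Apply Theorem \ref{thm:main} with $\A'=\cH=H^*(\A)$. Since $H^*\Phi\cong H^*$, the functor $\Phi$ restricts to an equivalence between the subcategories $\D_\fp$. These are triangulated subcategories, by coherence and the long exact cohomology sequence.
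\end{proof}

\begin{remark}
We applied \eqref{eq:exact} only to the cohomology of the modules being compared. Running the proof inside $\D_\fp$ shows that, in Corollary \ref{cor:fp}, it is enough for the finitely presented modules to have projective dimension at most $q$.
\end{remark}

\subsection{The directed case}

\begin{definition}[\cite{RSV}]
Let $K\supset k$ be a field, and let $\cH$ be a $K$-linear graded category with finitely many objects and finite-dimensional morphism spaces. It is \emph{directed of length $l$} if its objects are partitioned into blocks $O_0,\dots,O_l$, so that all maps from $O_i$ to $O_j$ vanish for $j<i$, and all non-zero maps within a block are invertible.
\end{definition}

\begin{corollary}\label{cor:directed}
If $\A$ is $N$-formal, $H^*(\A)$ is directed of length $l$ and $N\ge l+3$, then the conclusion of Corollary \ref{cor:fp} holds.
\end{corollary}

\begin{proof}
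The finitely presented $H^*(\A)$-modules are the finite-dimensional ones, so $H^*(\A)$ is coherent. It remains to bound its global dimension by $l$. Say that a module has \emph{height} $\le i$ if it vanishes on $O_j$ for all $j>i$, and let $M$ be such a module. Its restriction to $O_i$ is free, by linear algebra over graded division rings. Choose a basis of this restriction and add generators in the lower blocks. This gives a surjection onto $M$ from a free module of height $\le i$, which is bijective on $O_i$. The kernel has height $\le i-1$, and is zero if $i=0$. By induction, $M$ has projective dimension at most $i$.
\end{proof}

\section{An example}\label{sec:example}

The following is the arrow category of \cite[\S7.2]{RSV}, for a particular choice of cocycle. Let $k$ be any field, let $N\ge4$ and put $K=k(t_1,\dots,t_N)$. Let $\cH$ be the $K$-linear graded category with two objects $A,B$ and
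\[
\cH(A,A)=\cH(B,B)=K,\qquad \cH(A,B)=Kx\oplus Ky,\qquad \cH(B,A)=0,
\]
where $|x|=0$ and $|y|=1-N$. It is directed of length one. Being a cup product of derivations,
\[
\eta(a_1,\dots,a_N)=\frac{\partial a_1}{\partial t_1}\cdots\frac{\partial a_N}{\partial t_N}
\]
is a normalized Hochschild cocycle of $K$ over $k$. Put
\[
m_{N+1}(a_1,\dots,a_N,cx)=\eta(a_1,\dots,a_N)\,c\,y\qquad(a_i\in\cH(B,B),\ c\in K),
\]
and let $m_{N+1}$ vanish on all other homogeneous composable sequences.

\begin{lemma}\label{lem:nonformal}
The operations $m_2$ and $m_{N+1}$ define an $N$-formal $A_\infty$-category $\g$ over $k$ which is not formal.
\end{lemma}

\begin{proof}
The Hochschild coboundary of $m_{N+1}$ has non-zero terms only on sequences $(a_0,\dots,a_N,cx)$ and $(a_1,\dots,a_N,cx,c')$. It vanishes on the former because $\eta$ is a cocycle, and on the latter by linearity in $c$. Every composite of $m_{N+1}$ with itself is zero, since $m_{N+1}$ kills multiples of $y$. This proves the $A_\infty$-relations.

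If $\g$ were formal, there would be an $A_\infty$-isomorphism $\phi:\g\to\cH$ with $\phi_1=\mathrm{id}$. For degree reasons $\phi_i=0$ when $1<i<N$, so $m_{N+1}$ would be, up to sign, the Hochschild coboundary of $\phi_N$. Take the alternating sum of the values of both cochains over all orderings of $(t_1,\dots,t_N,x)$. Here $t_i$ is read in $\cH(B,B)$ if it stands to the left of $x$, and in $\cH(A,A)$ otherwise. For $m_{N+1}$ the result is $y$. In the coboundary, the inner terms cancel in pairs because the entries commute. The outer terms in which some $t_i$ multiplies a value of $\phi_N$ cancel in pairs because $K$ is central. The remaining outer terms vanish, since $\phi_N$ is zero on sequences of endomorphisms for degree reasons. So $y=0$, a contradiction.
\end{proof}

\begin{proposition}
The category $\D_\fp(\cH)$ has a bounded $t$-structure and two non-equivalent $k$-linear enhancements.
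\end{proposition}

\begin{proof}
Since $\cH$ lives in non-positive degrees, truncation of dg-modules defines a $t$-structure on $\D(\cH)$. It restricts to a bounded one on $\D_\fp(\cH)$, whose objects are those with finite-dimensional cohomology over $K$.

Semi-free dg-modules give a $K$-linear enhancement $\C'$ of $\D_\fp(\cH)$. By Corollary \ref{cor:directed}, the $\g$-modules with finitely presented cohomology give a second enhancement. Suppose that the two are equivalent. By (F3), $\g$ is then quasi-isomorphic over $k$ to a full subcategory $\mathcal E\subset\C'$ with two objects.

Let $U$ be one of these objects. Its graded endomorphism ring is a field $L\supset K$ in degree zero, and we claim that $L=K$. Since $\cH$ is hereditary, $U$ is isomorphic to $H^*(U)$ with zero differential. Hence the $K$-algebra map $L\to\End_\cH(H^*(U))$ is surjective, and therefore bijective. In particular $H^*(U)$ is indecomposable. Now graded $\cH$-modules are the representations over $K$ of the quiver with arrows
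\[
(A,i)\longleftarrow(B,i)\longrightarrow(A,i+1-N)\qquad(i\in\mathbb Z),
\]
whose finite connected subquivers are of Dynkin type $A$. An indecomposable finite-dimensional representation of a quiver of this type has only scalar endomorphisms \cite{Gabriel}. This proves the claim.

We conclude as in \cite[\S7.2]{RSV}. Consider a strictly unital minimal model of $\mathcal E$ over $K$. There are no morphisms in one of the two directions, so every composable sequence of at least three non-zero morphisms contains a scalar multiple of an identity. All higher operations therefore vanish. Thus $\mathcal E$ is formal over $K$, hence over $k$, contradicting Lemma \ref{lem:nonformal}.
\end{proof}

\end{document}
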